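\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\UB}{\mathcal{UB}}
\newcommand{\UBts}{\mathcal{UB}_{\mathrm{ts}}}
\newcommand{\UBenv}{\overline{\mathcal{UB}}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Tandon--Ulukus Upper Bound\\
for a Class of Primitive Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tandon and Ulukus gave an upper bound on the capacity of primitive
relay channels in which the relay sees an i.i.d. state $T$ and
describes it to the receiver at rate $R_{0}$. We prove their bound by
expanding one joint entropy in two orders. Both terms of the bound
come from a single inequality, whose only lossy step is to drop
conditioning. The two Markov chains on which the original argument
rests are not needed.

The bound has to be read with a time-sharing variable, which the
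original derivation introduces but its final formula omits. We give a
ternary channel for which the formula, taken literally, is smaller
than the capacity. Our inequality also shows that the upper concave
envelope of that formula in $R_{0}$ is always a valid bound. This is
at least as strong as the time-shared bound and sometimes strictly
stronger, and it proves the literal statement whenever the formula is
concave.
\end{abstract}

\section{Introduction}
In a primitive relay channel, an input $X$ produces an output $Y$ at
the receiver and an output $T$ at the relay, and the relay reaches the
receiver over a separate bit pipe of rate $R_{0}$. When $T$ is i.i.d.
and independent of $X$, it acts as a channel state of which the
receiver gets a compressed description. Ahlswede and Han \cite{AH}
conjectured that the compress-and-forward (CAF) scheme \cite{CEG} is
then optimal. Kim's result \cite{Kim} confirms this when $T$ is a
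function of $(X,Y)$, in which case the cut-set bound is tight.
Aleksic, Razaghi and Yu \cite{ARY} confirmed it for modulo-additive
channels, where the cut-set bound can be loose.

Tandon and Ulukus \cite{TU} gave one converse that covers both cases.
They stated it as $\Ca(R_{0})\leq\UB(R_{0})$, where $\Ca$ is the
capacity and
\begin{align}
\UB(R_{0})=\sup\;&\min\{I(X,V;Y),I(X;Y|T)\}\nonumber\\
&\text{s.t. }I(T;V)\leq R_{0}.\label{UB}
\end{align}
The supremum is over distributions of the form
\begin{align}
p(x)p(t)p(v|t)p(y|x,t)\label{prod}
\end{align}
with $V$ finite, and $|\mathcal{V}|\leq|\mathcal{T}|+2$ suffices.
El Gamal, Gohari and Nair \cite{EGN} later obtained a tighter bound by
a longer argument that uses an auxiliary receiver. The derivation in
\cite{TU} is the shortest earlier one that we know of.

The statement needs a correction. The last step in \cite{TU} puts the
same random time index into $X$ and $V$, so that these variables are
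no longer independent, as (\ref{prod}) requires. What the derivation
establishes is the time-shared version $\UBts$ of (\ref{UB}), written
out in (\ref{UBts}) below. The literal inequality $\Ca\leq\UB$ is
false in general, as we show in Section~\ref{sec:counter}.

In this paper, we give a simpler proof of $\Ca\leq\UBts$. It is
contained in Section~\ref{sec:proof}, together with a proof of the
cardinality bound. The idea is to count the entropy of the message,
the states and the outputs together. The model gives this entropy
exactly, so all that remains is to bound it from above.

The same computation gives more. Let $\UBenv$ be the least concave
function on $[0,\infty)$ that is at least $\UB$. In
Section~\ref{sec:env} we show that
\begin{align}
\Ca(R_{0})\leq\UBenv(R_{0})\leq\UBts(R_{0}),\label{summary}
\end{align}
and that the second inequality can be strict. Thus a lack of concavity
is the only way in which the literal statement can fail.

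\section{Relay Channel Model}
The alphabets $\mathcal{X}$, $\mathcal{T}$, $\mathcal{Y}$ are finite,
and the channel is specified by $p(t)$ and $p(y|x,t)$. Logarithms are
binary, and $h$ is the binary entropy function. We write
$T_{j}^{k}=(T_{j},\ldots,T_{k})$ and $T^{k}=T_{1}^{k}$.

In an $(n,M,P_{e})$ code, the message $W$ is uniform on
$\{1,\ldots,M\}$ and the transmitter sends $X^{n}=f_{t}(W)$. The relay
sends an index $U=f_{r}(T^{n})$ that takes at most $2^{nR_{0}}$
values. With $x^{n}=f_{t}(w)$, the joint distribution is
\begin{align}
p(w,t^{n},y^{n})=\frac{1}{M}\prod_{i=1}^{n}p(t_{i})
p(y_{i}|x_{i},t_{i}).\label{model}
\end{align}
The receiver estimates $W$ from $(U,Y^{n})$ with error probability
$P_{e}$. Random encoders gain nothing, since their randomness can be
fixed without increasing $P_{e}$. The capacity $\Ca(R_{0})$ is the
supremum of the rates $R$ for which there are codes with
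$M\geq2^{nR}$ and $P_{e}\to0$ as $n\to\infty$.

\section{A Short Proof of the Upper Bound}\label{sec:proof}
Fix a code and let $V_{i}=(U,T^{i-1})$, as in \cite{TU}. Since $X_{i}$
is a function of $W$ and $(T_{i},V_{i})$ is a function of $T^{n}$, the
distribution of $(X_{i},T_{i},V_{i},Y_{i})$ has the form (\ref{prod}).
Put
\begin{align}
A_{i}=I(X_{i},V_{i};Y_{i}),\qquad B_{i}=I(X_{i};Y_{i}|T_{i}).
\end{align}

We expand $J=H(W,T^{n},Y^{n}|U)$ twice. In the order $W,T^{n},Y^{n}$,
the chain rule and (\ref{model}) give
\begin{align}
J=H(W)+\sum_{i=1}^{n}\big[H(T_{i}|V_{i})+H(Y_{i}|X_{i},T_{i})\big].
\label{first}
\end{align}
For any $0\leq k\leq n$, the order $T^{k},Y^{n},W,T_{k+1}^{n}$ gives
\begin{align}
J={}&H(T^{k}|U)+H(Y^{n}|U,T^{k})+H(W|U,T^{k},Y^{n})\nonumber\\
&+H(T_{k+1}^{n}|U,T^{k},Y^{n},W)\\
\leq{}&H(W|U,Y^{n})
+\sum_{i\leq k}\big[H(T_{i}|V_{i})+H(Y_{i}|T_{i})\big]\nonumber\\
&+\sum_{i>k}\big[H(Y_{i})+H(T_{i}|X_{i},V_{i},Y_{i})\big],
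\label{second}
\end{align}
where (\ref{second}) follows by expanding each sequence letter by
letter and dropping conditioning.

Subtract the $i$th bracket of (\ref{first}) from that of
(\ref{second}). For $i\leq k$ the difference is $B_{i}$. For $i>k$ it
is $A_{i}$, because by (\ref{prod}) the bracket in (\ref{first})
equals $H(T_{i},Y_{i}|X_{i},V_{i})$. Hence, for every $k$,
\begin{align}
\boxed{\,I(W;U,Y^{n})\leq\sum_{i\leq k}B_{i}+\sum_{i>k}A_{i}.\,}
\label{key}
\end{align}
Since the states are independent, we also have
\begin{align}
\sum_{i=1}^{n}I(T_{i};V_{i})=H(T^{n})-H(T^{n}|U)\leq nR_{0}.
\label{rate}
\end{align}

By Fano's inequality \cite{CT}, the left side of (\ref{key}) is at
least $(1-P_{e})\log M-1$. Take $k=0$ and $k=n$, divide by $n$, and
write the averages over $i$ as conditioning on a uniform time index
$Q$. Letting $n\to\infty$, we obtain the Tandon--Ulukus bound
\begin{align}
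\Ca(R_{0})\leq\UBts(R_{0}),\label{main}
\end{align}
where, with $Q$ and $V$ finite,
\begin{align}
\UBts(R_{0})=\sup\;&\min\{I(X,V;Y|Q),I(X;Y|T,Q)\}\nonumber\\
&\text{s.t. }I(T;V|Q)\leq R_{0}\nonumber\\
&\text{over }p(q)p(x|q)p(t)p(v|t,q).\label{UBts}
\end{align}

The alphabet of $V$ is reduced in the standard way. In (\ref{prod}),
fix $p(x)$ and the posteriors $p(t|v)$. Let the weights $p(v)\geq0$
vary subject to the $|\mathcal{T}|+1$ linear equations that preserve
$p(t)$ and $H(T|V)$. On this polytope $H(Y)$, $I(X;Y|T)$ and $I(T;V)$
are constant. The linear function $H(Y|X,V)$ is minimized at a vertex,
where at most $|\mathcal{T}|+1$ weights are nonzero. So
$|\mathcal{V}|\leq|\mathcal{T}|+1$ suffices in (\ref{UB}) and,
treating each $q$ separately, in (\ref{UBts}). This completes the
proof.

\section{Recovering the Cut-set Bound and the Known Capacities}
The capacity results in \cite{TU} are unaffected by the presence of
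$Q$. Under (\ref{prod}), data processing gives $I(V;Y|X)\leq I(T;V)$,
so $I(X,V;Y)\leq I(X;Y)+I(T;V)$. Apply this for each $q$. As $I(X;Y)$
and $I(X;Y|T)$ are concave in $p(x)$, we get
\begin{align}
\UBts(R_{0})\leq\max_{p(x)}\min\{I(X;Y)+R_{0},I(X;Y|T)\}.
\end{align}
The right side is the cut-set bound. It equals the capacity when $T$
is a function of $(X,Y)$ \cite{Kim}, so (\ref{main}) is then tight.

Next, consider the modulo-additive channel $Y=X\oplus Z$ of
\cite{ARY}, in which $(Z,T)$ is independent of $X$, and the two-state
channel of \cite{TU}, in which the bit $X\oplus T$ passes through an
erasure channel. In both, $H(Y|X,V)$ does not depend on $p(x)$, and a
uniform input maximizes $H(Y)$ and makes $Y$ independent of $T$. Given
a feasible point of (\ref{UBts}), replace the input by a uniform one
independent of $Q$, and set $V'=(V,Q)$. This does not decrease
$I(X,V;Y|Q)$, and afterwards
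\begin{align}
I(X,V;Y|Q)&=I(X;Y|V'),\\
I(T;V'|Y)&=I(T;V|Q)\leq R_{0}.
\end{align}
The CAF scheme achieves $I(X;Y|V')$ for every distribution of the form
(\ref{prod}) with $I(T;V'|Y)\leq R_{0}$ \cite{CEG,AH}. Hence
(\ref{main}) is tight for these channels as well.

\section{A Channel for Which Time Sharing Is Necessary}
\label{sec:counter}
Let $T$ be a uniform bit, let $X\in\{0,1,2\}$, and let
\begin{align}
Y=\begin{cases}X\oplus T,&X\in\{0,1\},\\ 2,&X=2.\end{cases}
\label{ternary}
\end{align}
Write $a=\Pr(X\neq2)$. Under (\ref{prod}) we have $H(Y)=h(a)+a$ and
$H(Y|X,V)=aH(T|V)$, so that
\begin{align}
I(X,V;Y)=h(a)+aI(T;V).
\end{align}
It follows that
\begin{align}
\UB(R_{0})\leq\max_{0\leq a\leq1}\big[h(a)+aR_{0}\big]
=\log(1+2^{R_{0}}).
\end{align}

Now take $R_{0}=1/2$ and use the channel twice. The relay sends
$T_{1}$, and the transmitter sends one of the six words in
$\{0,1,2\}\times\{0,2\}$. The receiver recovers $X_{1}$ from
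$(Y_{1},T_{1})$, and recovers $X_{2}$ by checking whether $Y_{2}=2$.
Repeating this error-free code gives
\begin{align}
\Ca(1/2)\geq\log\sqrt{6}>\log(1+\sqrt{2})\geq\UB(1/2),
\end{align}
where the strict inequality holds because $6>3+2\sqrt{2}$. Therefore
(\ref{UB}) by itself is not an upper bound for every channel.

\section{Recovering the Original Expression up to Concavity}
\label{sec:env}
So far we have used (\ref{key}) only for $k=0$ and $k=n$. The
intermediate values let us keep the minimum in (\ref{UB}) inside the
average over time.

For $R_{0}=0$ we have $\Ca(0)=\max_{p(x)}I(X;Y)=\UB(0)$, so let
$R_{0}>0$. Take a supporting line $\ell$ of $\UBenv$ at $R_{0}$. Then
$\ell\geq\UB\geq0$ on $[0,\infty)$, and in particular $\ell$ is
nondecreasing. Fix $p(x)$ and consider, as $p(v|t)$ varies, the points
\begin{align}
\big(I(X,V;Y)-\ell(r),\;I(X;Y|T)-\ell(r)\big),
\end{align}
where $r=I(T;V)$. They form a convex set: choosing between two
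channels $p(v|t)$ by an independent coin, and including the coin in
$V$, averages both coordinates. None of the points has two positive
coordinates, since $\UB(r)\leq\ell(r)$. Separating this set from the
open positive quadrant, we find $\mu\in[0,1]$ such that
\begin{align}
\mu I(X,V;Y)+(1-\mu)I(X;Y|T)\leq\ell(I(T;V))\label{sep}
\end{align}
for every $p(v|t)$. The weight $\mu$ depends on $p(x)$ but not on $V$.

Given a code, let $\mu_{i}$ be the weight for the distribution of
$X_{i}$. Permuting the time indices in both encoders and in the
decoder changes neither $M$ nor $P_{e}$. We may therefore assume that
$\mu_{1}\leq\cdots\leq\mu_{n}$, and we define the $V_{i}$ after this
reordering. Put $\mu_{0}=0$ and $\mu_{n+1}=1$, and average (\ref{key})
over $k=0,\ldots,n$ with weights $\mu_{k+1}-\mu_{k}$. This gives
\begin{align}
I(W;U,Y^{n})&\leq\sum_{i=1}^{n}
\big[\mu_{i}A_{i}+(1-\mu_{i})B_{i}\big]\\
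&\leq\sum_{i=1}^{n}\ell(I(T_{i};V_{i}))\label{env2}\\
&\leq n\ell(R_{0}),\label{env3}
\end{align}
where (\ref{env2}) follows from (\ref{sep}), and (\ref{env3}) follows
from (\ref{rate}) because $\ell$ is affine and nondecreasing. By
Fano's inequality, for every channel in the class,
\begin{align}
\Ca(R_{0})\leq\UBenv(R_{0}).\label{env}
\end{align}
In particular, $\Ca(R_{0})\leq\UB(R_{0})$ wherever $\UB$ meets its
envelope. The function $\UBts$ is concave and is at least $\UB$, so
$\UBenv\leq\UBts$. This proves (\ref{summary}).

To see that the two bounds differ, let $T$ be uniform on $\{0,1\}^{m}$
and let $X\in\{0,1\}^{m}\cup\{*\}$. The input $*$ produces $Y=(*,T)$.
Any other input produces $X\oplus T$ or an erasure, with equal
probability. With $a=\Pr(X=*)$ and $r=I(T;V)$, we have
\begin{align}
I(X,V;Y)&=h(a)+(1+a)r/2,\\
I(X;Y|T)&\leq h(a)+(1-a)m/2.
\end{align}
Averaging these with weights $m/(m+r)$ and $r/(m+r)$ bounds their
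minimum by $1+mr/(m+r)$. This function is increasing and concave in
$r$, so it bounds $\UBenv(r)$. For $m=24$ we get $\UBenv(8)\leq7$.

In (\ref{UBts}), on the other hand, take $X=*$ and $V=T$ with
probability $1/3$. Otherwise take $X$ uniform on $\{0,1\}^{24}$ and
$V$ constant. All three mutual informations in (\ref{UBts}) then equal
$8$, and so $\UBts(8)\geq8$.

\section{Discussion}
The derivation in \cite{TU} expands $I(X^{n};Y^{n}|U)$ along the
outputs, and so needs a \emph{lower} bound on
$H(Y_{i}|U,Y^{i-1},X^{n})$. After inserting $T^{i-1}$, it must remove
the past outputs and the other inputs from the conditioning. This
takes the two Markov chains
\begin{align}
Y^{i-1}&\rightarrow(X^{n},V_{i})\rightarrow Y_{i},\\
(X_{j})_{j\neq i}&\rightarrow(X_{i},V_{i})\rightarrow Y_{i},
\end{align}
the second of which is verified there by an eight-line calculation. A
separate chain of inequalities then yields $I(X;Y|T)$.

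In Section~\ref{sec:proof} the states are part of the entropy being
counted, and the subtracted quantity (\ref{first}) is exact. Every
term of the other expansion is bounded from \emph{above}, so unwanted
conditioning is simply discarded. Neither Markov chain is used. The
second chain of inequalities also disappears, since $I(X;Y|T)$ is the
case $k=n$ of the same computation.

Several ingredients are borrowed. The choice of $V_{i}$ and the
identity (\ref{rate}) are those of \cite{TU}, and go back to the
converses for source coding with a helper \cite{Wyner,AK}. The term
$H(T_{i}|X_{i},V_{i},Y_{i})$ in (\ref{second}) is closely related to
the CAF penalty $I(V;T|X,Y)$, versions of which appear in the
converses of \cite{AG} and \cite[Proposition 1]{EGN}. Supporting lines
are a standard tool for envelopes of this kind \cite{WW}, and
averaging over initial segments after sorting the weights is the
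device behind Edmonds' greedy algorithm \cite{Edmonds}.

We claim no novelty for the time-shared statement (\ref{main}); see
also \cite[Theorem 8]{EGN}, where the bound of \cite{TU} is restated
and then compared with time-shared CAF. We are not aware of an earlier
source for the counterexample (\ref{ternary}) or for the bound
(\ref{env}). We do not claim that (\ref{env}) improves on the
auxiliary-receiver bound of \cite{EGN}.

\section{Conclusions}
Two expansions of $H(W,T^{n},Y^{n}|U)$ give the inequality
(\ref{key}), whose two extreme cases are the two terms of the
Tandon--Ulukus bound. Time sharing cannot be omitted from that bound.
The remaining cases of (\ref{key}) show that it is enough to take the
upper concave envelope of the original formula.

\end{document}
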